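\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ts}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title{Equivariant K-theory and truncated equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any compact Lie group $G$ and any compact $G$-manifold $X$, we recover the ring $K_G^*(X)\ts\Q$ from the equivariant cohomology of finitely many fixed sets, taken only in degrees at most $\dim X/G$. This bound is optimal. With nonequivariant $K$-theory in place of ordinary cohomology, and without truncation, the same construction yields $K_G^*(X)$ over the integers, for every finite $G$-$CW$ complex.
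\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a compact Lie group, possibly nonabelian and disconnected, and $X$ is a finite $G$-$CW$ complex, for instance a $G$-manifold~\cite{Il}. Our $G$-manifolds are smooth and compact. They may have a boundary, and components of different dimensions. Equivariant $K$-theory $K_G^*(X)$ is $\Z/2$-graded and has integer coefficients, while Borel cohomology $H_G^*(X)$ has rational coefficients. Subgroups are closed. We call a subgroup $S$ \emph{cyclic} if it is topologically cyclic, i.e.\ abelian with $\pi_0S$ cyclic. We write $Z(S)$ for its centralizer, $S^\circ$ for its identity component and $\hat S$ for its group of characters.

For an abelian group $T$, Rosu~\cite{Ro} glued the equivariant cohomology rings of the fixed sets of $X$ into a holomorphic sheaf on the complexification of $T$. He proved that its global sections form the extension of $K_T^*(X)\ts\C$ by holomorphic functions. Our aim is to obtain $K$-theory itself, for every $G$, and to find out how much cohomology this takes.

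Here is an outline. Let $E$ be a $G$-vector bundle on $X$ and $S$ a cyclic subgroup. Over $X^S$ the bundle splits into eigenbundles $E(\la)$, $\la\in\hat S$, which have Chern characters
$$\om_{S,\la}=ch_{Z(S)}E(\la)\ \in\ \prod_{j\le n}H^j_{Z(S)}(X^S).$$
Here $0\le n\le\infty$, and we discard all terms of degree greater than $n$. These classes satisfy four evident conditions, listed in Definition~\ref{family}. Let $\cK_G^{\le n}(X)$ be the ring of all families $(\om_{S,\la})$ that satisfy them. We prove (Theorem~\ref{main}) that for a $G$-manifold $X$ the Chern character is an isomorphism of rings
\begin{equation}\label{one}
CH_G:\ K_G^*(X)\ts\Q\ \xrightarrow{\ \sim\ }\ \cK_G^{\le n}(X)\qquad\text{for every } n\ge\dim X/G.
\end{equation}
Finitely many conjugacy classes of subgroups $S$ suffice (Proposition~\ref{saturated}). Thus $K_G^*(X)\ts\Q$ is an explicit subring of a finite product of group algebras $\Q[\hat S]$, each tensored with a finite dimensional algebra. No localization, completion or extension of scalars occurs. For a general finite complex, \eqref{one} holds for all large $n$.

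The four conditions also make sense for classes in the nonequivariant $K$-theory of the spaces $EZ(S)\times_{Z(S)}X^S$. They then define a ring $\cK_G^*(X;\Z)$, and we prove (Theorem~\ref{integral}) that for every finite $G$-$CW$ complex
\begin{equation}\label{two}
CH_G:\ K_G^*(X)\ \xrightarrow{\ \sim\ }\ \cK_G^*(X;\Z).
\end{equation}
So equivariant $K$-theory, torsion included, is determined by the Borel constructions of the fixed sets.

There is much earlier work in characteristic zero. When all isotropy groups are finite, nothing has to be truncated, and \eqref{one} amounts to known decompositions; see L\"uck and Oliver~\cite{LO} and Adem and Ruan~\cite{AR}. For general actions, models by differential forms were given by Baum, Brylinski and MacPherson~\cite{BBM} in the abelian case, and then by Block and Getzler~\cite{BG} and Duflo and Vergne~\cite{DV}. Albin and Melrose~\cite{AM} and Dimakis and Melrose~\cite{DM} compute $K_G^*(X)\ts\C$ from a complex of forms on a resolution of $X/G$. Freed, Hopkins and Teleman~\cite{FHT} identify the completion of $K_G^*(X)\ts\C$ at each conjugacy class with the cohomology of a fixed set, also in the twisted case. Closest to our subject is the work of Tomasini~\cite{To}, who carried out the algebraic version proposed in~\cite{Ro}, over any field of characteristic zero. His answer is a cosimplicial object, made of completions along chains of primes of the representation ring. What \eqref{one} adds is a description by finitely many cohomology groups, with the optimal range of degrees. None of these descriptions is integral. Over $\Z$, the completion theorem of Atiyah and Segal~\cite{AS} and its generalizations~\cite{AHJM,KP} describe completions of $K_G^*(X)$, whereas \eqref{two} recovers the uncompleted ring.

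Several of our ideas are borrowed. The Chern character built from eigenbundles is that of~\cite{DV,Ro}. The shape of \eqref{one} is modelled on a theorem of Henn, Lannes and Schwartz~\cite{HLS}, which describes mod $p$ equivariant cohomology by elementary abelian subgroups and the truncated cohomology of their centralizers. Proposition~\ref{key} is a rational counterpart, with an explicit range, of a theorem of Henn~\cite{He}. The range comes from the argument of Symonds~\cite{Sy}, based on Duflot's filtration~\cite{Du}; see also Cameron~\cite{Ca}. The reduction to tori follows Quillen~\cite{Qu}.

The Appendix gives an application to vector bundles, and shows where the results stop. For no $G$ can the bound $\dim X/G$ be lowered. If $G$ has rank at least two, there is no bound in terms of $\dim X/G$ for singular spaces. Finally, ordinary cohomology cannot replace $K$-theory in \eqref{two} unless every prime is inverted. We do not treat twisted $K$-theory or infinite complexes.

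\section{The ring of coherent families}

In this section we define the targets of \eqref{one} and \eqref{two}, and study how they behave under a change of group.

\subsection{Definitions}

We use two kinds of functors $h$ from spaces to complete topological rings. For $0\le n\le\infty$, let
$$H^{\le n}(B)=\prod_{j\le n}H^j(B),$$
regarded as a quotient ring of $\prod_jH^j(B)$, with the product of the discrete topologies. For a torsion-free Noetherian commutative ring $k$, let
$$\hat K^*(B;k)=\varprojlim\,\bigl(K^*(B')\ts k\bigr),$$
with the inverse limit topology, where $B'$ runs over the finite subcomplexes of a $CW$ model of $B$. If a compact Lie group $\Ga$ acts on $W$, put $h_\Ga(W)=h(E\Ga\times_\Ga W)$. For the spaces $W=X^S$ that concern us, $\hat K^*_\Ga(W;\Z)$ is the usual $K$-theory of the Borel construction~\cite{AS}, and the classical Chern character identifies $\hat K_\Ga^*(W;\Q)$ with $H_\Ga^{\le\infty}(W)$.

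A character $\la$ of $\Ga$ has a class $[\la]\in h_\Ga(pt)$. It is the associated line bundle in $K$-theory, and $e^{c_1(\la)}$ in cohomology.

\begin{defn}
Let $S$ be a central subgroup of a compact Lie group $Z$, and let $W$ be a $Z$-space on which $S$ acts trivially. The multiplication $S\times Z\to Z$ induces a map $\Delta:h_Z(W)\to h_{S\times Z}(W)$. A class $x\in h_Z(W)$ has \emph{weight} $\la\in\hat S$ if $\Delta x=[\la]\times x$.
\end{defn}

The classes of a given weight form a closed subgroup, and weights multiply under products. A class of weight $\la$ has weight $\la|_{S_1}$ for each subgroup $S_1\subseteq S$. In cohomology these classes are easy to list.

\begin{lemma}\label{weights}
For $\la\in\hat S$ there is a class $\ell\in H^2(BZ)$ which restricts to $c_1(\la)$. For any such $\ell$ and any $n\le\infty$, the map $a\mapsto e^\ell a$ is a bijection from $H^{\le n}_{Z/S}(W)$ onto the classes of weight $\la$ in $H_Z^{\le n}(W)$.
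\end{lemma}

\begin{proof}
Choose an irreducible representation $V$ of $Z$ on which $S$ acts by $\la$, and take $\ell=c_1(V)/\dim V$. It follows that there are classes $u_1,\dots,u_s\in H^2(BZ)$ whose restrictions $u_i'$ are polynomial generators of $H^*(BS)$. The Leray--Hirsch theorem gives $H_Z^*(W)=H^*_{Z/S}(W)[u_1,\dots,u_s]$. Since $H^1(BS)=0$, we have $\Delta u=u|_S\times1+1\times u$ for all $u\in H^2(BZ)$. So the unit $e^\ell$ has weight $\la$, and it remains to find the classes of trivial weight. The map $\Delta$ fixes $H^*_{Z/S}(W)$, so it sends $f(u)$ to $f(u'+u)$. If this equals $f(u)$, then setting $u=0$ shows that $f$ is constant. The converse is clear.
\end{proof}

\subsection{Construction of $\cK_G$}

\begin{defn}\label{family}
A \emph{coherent family} on $X$ with values in $h$ consists of classes $\om_{S,\la}\in h_{Z(S)}(X^S)$, for all cyclic $S\subseteq G$ and all $\la\in\hat S$, such that:
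\begin{itemize}
\item[(C1)] $\om_{S,\la}$ has weight $\la$.
\item[(C2)] For fixed $S$, every neighborhood of zero contains $\om_{S,\la}$ for all but finitely many $\la$.
\item[(C3)] If $S\subseteq S'$, then in $h_{Z(S')}(X^{S'})$
$$\om_{S,\la}|_{X^{S'}}=\sum_{\mu|_S=\la}\om_{S',\mu}.$$
\item[(C4)] The family is invariant under conjugation by $G$.
\end{itemize}
\end{defn}

Coherent families form a $\Z/2$-graded ring $\cK_G(X)$, natural in $X$, with product $(\om\eta)_{S,\la}=\sum_{\mu\nu=\la}\om_{S,\mu}\eta_{S,\nu}$. We denote it by $\cK_G^{\le n}(X)$ if $h=H^{\le n}$, and by $\cK_G^*(X;k)$ if $h=\hat K^*(-;k)$. Thus $\cK_G^*(X;\Q)=\cK_G^{\le\infty}(X)$. For finite $n$, condition (C2) says that $\sum_\la\la\ts\om_{S,\la}$ lies in $\Q[\hat S]\ts H^{\le n}_{Z(S)}(X^S)$.

Most subgroups are redundant. Let $\bar S$ be the group of central elements of $Z(S)$ that act trivially on $X^S$, and put $S^+=S\cdot\bar S^\circ$. Call $S$ \emph{saturated} if $S=S^+$.

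\begin{prop}\label{saturated}
The saturated cyclic subgroups form finitely many conjugacy classes. The ring $\cK_G(X)$ does not change if only these subgroups are used in Definition~\ref{family}.
\end{prop}

\begin{proof}
The group $S^+$ is cyclic, and has the same centralizer and fixed set as $S$. Hence it is saturated. If $S\subseteq S'$, then $\bar S\subseteq\bar{S'}$, so $S^+\subseteq S'^+$. Therefore a family given on the saturated subgroups extends uniquely, by $\om_{S,\la}=\sum_{\mu|_S=\la}\om_{S^+,\mu}$.

Every cyclic subgroup is conjugate into one of finitely many Cartan subgroups $C$~\cite[\S1]{Se1}. The abelian group $C$ acts on $X$, and on $G$ by conjugation, with finitely many isotropy groups. So the subgroups $S\subseteq C$ give only finitely many pairs $(Z(S),X^S)$, and hence finitely many $\bar S$. A saturated $S$ lies between $\bar S^\circ$ and $\bar S$, which leaves finitely many choices.
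\end{proof}

\subsection{Change of groups}

Coherent families can be restricted to subgroups in the obvious way.

\begin{prop}\label{induction}
\emph{(a)} If $G$ is a subgroup of a compact Lie group $U$, then the restriction $\cK_U(U\times_GX)\to\cK_G(X)$ is an isomorphism.

\emph{(b)} If $U$ is a unitary group with maximal torus $T$, and $Y$ is a $U$-manifold, then $\cK_U(Y)\to\cK_T(Y)$ is injective.
\end{prop}

\begin{proof}
(a) Put $Y=U\times_GX$, and let $S\subseteq U$ be cyclic. A coset $uG$ is fixed by $S$ exactly when $S_u=u^{-1}Su$ lies in $G$. In that case $z\mapsto uzu^{-1}$ and $x\mapsto[u,x]$ induce a map
$$r_u:h_{Z_U(S)}(Y^S)\to h_{Z_G(S_u)}(X^{S_u}).$$
Taking $S$-invariants is exact, so the Lie algebra of $Z_U(S)$ maps onto each tangent space of $(U/G)^S$. Hence $(U/G)^S$ is a finite union of open $Z_U(S)$-orbits, say those of the points $u_iG$. The part of $Y^S$ over the $i$-th orbit is induced from the $Z_G(S_{u_i})$-space $X^{S_{u_i}}$. So $\prod_ir_{u_i}$ is an isomorphism of topological rings. The same holds with $S\times Z_U(S)$ in place of $Z_U(S)$.

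If $\eta\in\cK_U(Y)$ restricts to $\om$, then (C4) gives
$$r_u\,\eta_{S,\la}=\om_{S_u,\la_u},\qquad \la_u(s)=\la(usu^{-1}).$$
This proves injectivity. Conversely, given $\om$, use this formula for $u=u_i$ to define $\eta$. The formula then holds for all $u\in Z_U(S)u_iG$, because inner automorphisms act trivially on Borel theories and $\om$ satisfies (C4). Each of (C1)--(C4) for $\eta$ can be tested after applying the maps $r_u$, and then follows from the formula and the conditions on $\om$.

(b) Every cyclic subgroup of $U$ is conjugate to some $S\subseteq T$. Then $Z_U(S)$ is a product of unitary groups with maximal torus $T$, and $h_{Z_U(S)}(Y^S)\to h_T(Y^S)$ is injective by the splitting principle.
\end{proof}

We will use the following descent argument twice. Let $A_\Ga(W)$ be either $K_\Ga^*(W)\ts k$, or $H_\Ga^j(W)$ for a fixed $j$. Let $B_\Ga(W)$ be abelian groups, contravariant for equivariant maps and inclusions of groups, which have properties (a) and (b) above. Let $\theta:A\to B$ be a natural transformation.

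\begin{lemma}\label{descent}
Let $W$ be a $\Ga$-manifold. Embed $\Ga$ in a unitary group $U$ with maximal torus $T$, and put $Y=U\times_\Ga W$ and $F=U/T$. If $\theta$ is bijective for the $T$-manifolds $Y$ and $Y\times F$, then it is bijective for the $\Ga$-manifold $W$.
\end{lemma}

\begin{proof}
By (a) it is enough to treat the $U$-manifold $Y$. Also by (a), $\theta$ is bijective for the $U$-manifolds $Y\times F=U\times_TY$ and $Y\times F\times F$. Let $R\subseteq R'$ be the coefficient rings for $U$ and $T$, in $K$-theory or cohomology. Then $R'$ is free over $R$ on a basis containing $1$. By the flag bundle theorem (see~\cite{Se2} for $K$-theory), multiplying a $U$-manifold by $F$ has the effect of applying $-\ts_RR'$. Hence
$$A_U(Y)\to A_U(Y\times F)\rightrightarrows A_U(Y\times F\times F)$$
is an equalizer. In particular $\theta$ is injective on $A_U(Y)$. If $b\in B_U(Y)$, its pullback to $Y\times F$ is $\theta(a')$ for some $a'$. The two pullbacks of $a'$ have the same image under $\theta$, so they agree, and $a'$ comes from some $a\in A_U(Y)$. By (b), $\theta(a)=b$.
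\end{proof}

\section{Truncation}

We now show that on a manifold, a coherent family in degrees up to $\dim X/G$ extends uniquely to all degrees. This section uses only ordinary cohomology.

\subsection{Preliminaries}

The first lemma is due to Atiyah and Bott~\cite[\S13]{AB}.

\begin{lemma}\label{nzd}
Let $T$ be a torus, and let $P$ be a smooth manifold, not necessarily compact, with an action of $T$ that is trivial on a subtorus $A$. If $e\in H_T^c(P)$ restricts to a nonzero element of $H^c(BA)$ at every point of $P$, then $e$ is not a zero divisor.
\end{lemma}

\begin{proof}
We may assume that $P$ is connected. A splitting of $T$ gives $H_T^*(P)=H^*(BA)\ts H^*_{T/A}(P)$. Filter by the degree in the second factor. On the associated graded module, $e$ acts as a nonzero element of the polynomial ring $H^*(BA)$.
\end{proof}

We write $\cH^i_\fm$ for local cohomology with respect to the ideal $\fm$ of classes of positive degree in the coefficient ring. The next lemma is the rational form of Symonds' regularity theorem, and we follow his method~\cite{Sy}.

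\begin{lemma}\label{regularity}
Let $U$ be a torus or a unitary group, and $Y$ a $U$-manifold. Then $\cH^i_\fm(H_U^*(Y))$ vanishes in degrees greater than $\dim Y-\dim U-i$.
\end{lemma}

\begin{proof}
First let $U=T$ be a torus. Replace $Y$ by its interior, and let $Y_i$ be the open set of points whose isotropy group has dimension at most $i$. Then $Y_i\setminus Y_{i-1}$ is a finite disjoint union of invariant submanifolds $P$, closed in $Y_i$. Each $P$ is the union of the components of $Y_i^A$ of some codimension $c$, for some subtorus $A$ of dimension $i$. The torus $A$ fixes no nonzero normal vector of $P$. So the normal bundle has an invariant complex structure, and its Euler class is not a zero divisor, by Lemma~\ref{nzd}. The Gysin sequence therefore breaks into short exact sequences
$$0\to\bigoplus_PH_T^{*-c}(P)\to H_T^*(Y_i)\to H_T^*(Y_{i-1})\to0.$$
Since $T/A$ acts on $P$ with finite isotropy groups, $H_T^*(P)=H^*(BA)\ts H^*(P/T)$. Filter this by the degree $q$ in the second factor. We obtain a finite filtration of $H_T^*(Y)$ whose quotients are sums of modules $H^*(BA)$, with the generator placed in degree
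$$c+q\ \le\ c+\dim P/T\ \le\ \dim Y-\dim T+i,\qquad i=\dim A.$$
The only nonzero local cohomology of $H^*(BA)$ is $\cH_\fm^i$, and it lies in degrees at most $-2i$. The long exact sequences give the claim.

Now let $U$ be unitary, with maximal torus $T$. As $H^*(BT)$ is finite over $H^*(BU)$, both rings give the same local cohomology of $H_T^*(Y)$. By the flag bundle theorem, the $H^*(BU)$-module $H_T^*(Y)$ has as a direct summand a copy of $H_U^*(Y)$ with degrees raised by $\dim U/T$. So the claim follows from the case of $T$.
\end{proof}

For a $\Ga$-manifold $W$, let $L^j_\Ga(W)$ be the group of families $x_A\in H^j_{Z(A)}(W^A)$, indexed by the \emph{nontrivial} tori $A\subseteq\Ga$, which are compatible with restriction and conjugation.

\begin{prop}\label{key}
The restriction map $\rho:H^j_\Ga(W)\to L_\Ga^j(W)$ is bijective for all $j>\dim W-\dim\Ga$.
\end{prop}

\begin{proof}
The proof of Proposition~\ref{induction}, with the characters omitted, shows that $L^j$ has properties (a) and (b).

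We first show that $\rho$ is bijective in all large degrees. By Lemma~\ref{descent} we may assume that $\Ga=T$ is a torus. If $W^A=W^{A'}$, then $x_A=x_{AA'}=x_{A'}$. So $L^*_T(W)$ embeds in a finite sum $\bigoplus_iH_T^*(W^{A_i})$, and is finitely generated over $H^*(BT)$. Let $\fp\ne\fm$ be a prime of $H^*(BT)$. Then $\fp\cap H^2(BT)$ is the kernel of restriction to a nontrivial subtorus $A$. By the localization theorem, $H_T^*(W')_\fp\cong H_T^*(W'^A)_\fp$ for every $T$-manifold $W'$. Taking $W'=W^{A_i}$, we see that the projection $L_T^*(W)\to H_T^*(W^A)$ is injective at $\fp$. Taking $W'=W$, we see that its composite with $\rho$ is bijective at $\fp$. So $\rho_\fp$ is bijective. The kernel and cokernel of $\rho$ are thus finitely generated and supported at $\fm$, hence finite dimensional.

To get the stated range, we may assume by (a) that $\Ga=U$ is unitary, since induction does not change $\dim W-\dim\Ga$. Put $M=H_U^*(W)$ and $L=L_U^*(W)$. The sum of the squares of the Chern roots lies in $\fm$, and restricts nontrivially to every nontrivial torus. By (b) and Lemma~\ref{nzd} it acts injectively on $L$, so $\cH^0_\fm(L)=0$. The kernel and cokernel of $\rho$ vanish in large degrees, so they are $\fm$-power torsion. It follows that $\ker\rho=\cH_\fm^0(M)$, and that $\operatorname{coker}\rho$ embeds in $\cH^1_\fm(M/\ker\rho)=\cH^1_\fm(M)$. Now apply Lemma~\ref{regularity}.
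\end{proof}

\subsection{Extension of families}

\begin{thm}\label{truncation}
If $X$ is a $G$-manifold and $n\ge\dim X/G$, then the truncation map $\cK_G^{\le\infty}(X)\to\cK_G^{\le n}(X)$ is an isomorphism.
\end{thm}

\begin{proof}
Assume that $n$ is finite. Fix a cyclic subgroup $S$, and put $\Ga=Z(S)/S$ and $W=X^S$. The cells of $X$ have the form $D^q\times G/H$ with $q\le n$. We saw in the proof of Proposition~\ref{induction} that $(G/H)^S$ is a finite union of $\Ga$-orbits. Hence $\dim W-\dim\Ga\le n$.

Let $A\subseteq\Ga$ be a torus, and $S'\subseteq Z(S)$ its preimage, so that $S'=S\cdot S'^\circ$. Suppose that $z\in Z(S)$ centralizes $A$. Then $\operatorname{Ad}z$ is an orthogonal map of the Lie algebra of $S'$ which is trivial on the Lie algebras of $S$ and of $A$. So it is trivial, and $z$ centralizes $S'$. This shows that $S'$ is abelian, hence cyclic, and that $Z_\Ga(A)=Z(S')/S$. We write $S\prec S'$ if $S'$ arises in this way from a nontrivial torus.

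Fix $\la\in\hat S$, and choose $\ell\in H^2(BZ(S))$ as in Lemma~\ref{weights}. Multiplication by $e^{-\ell}$ identifies the classes of weight $\la$ on $X^S$ and on $X^{S'}$ with arbitrary classes in the $\Ga$-equivariant cohomology of $W$ and the $Z_\Ga(A)$-equivariant cohomology of $W^A$. This is compatible with truncation, restriction and conjugation by $Z(S)$. So Proposition~\ref{key}, applied in each degree $j>n$, gives the following statement.

\smallskip
\noindent$(*)$ \emph{Let $x\in H^{\le n}_{Z(S)}(X^S)$, and $y_{S'}\in H^{\le\infty}_{Z(S')}(X^{S'})$ for $S\prec S'$, be classes of weight $\la$ for $S$. Suppose that the $y_{S'}$ are compatible with restriction and with conjugation by $Z(S)$, and agree with $x|_{X^{S'}}$ in degrees at most $n$. Then exactly one class of weight $\la$ in $H^{\le\infty}_{Z(S)}(X^S)$ truncates to $x$ and restricts to every $y_{S'}$.}
\smallskip

Now let $\om\in\cK_G^{\le n}(X)$. We show by descending induction on $r$ that the $\om_{S,\la}$ with $\dim S\ge r$ have unique lifts $\tom_{S,\la}$ which satisfy (C1)--(C4) for subgroups of dimension at least $r$. For $r>\dim G$ there is nothing to prove. Let $\dim S=r$, and apply $(*)$ to
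$$x=\om_{S,\la},\qquad y_{S'}=\sum_{\mu|_S=\la}\tom_{S',\mu}.$$
Its hypotheses hold by induction and by (C3) for $\om$. The resulting class is the only possible choice for $\tom_{S,\la}$. It satisfies (C1), and (C4) follows from uniqueness.

For (C2), fix $j>n$. The map $\rho$ is injective on the finite dimensional space $\bigoplus_{n<i\le j}H^i_\Ga(W)$, so finitely many of the $S'$ detect this space. For all but finitely many $\la$, we have $x=0$ and these finitely many $y_{S'}$ vanish in degrees at most $j$. For such $\la$, the class $e^{-\ell}\tom_{S,\la}$ vanishes in degrees at most $j$, and so does $\tom_{S,\la}$.

It remains to check (C3) for $S\subseteq S_1$. If $\dim S_1>r$, factor the inclusion as $S\prec S\cdot S_1^\circ\subseteq S_1$. The condition holds for the first step by construction, and for the second by induction. If $\dim S_1=r$, let $\delta$ be the difference of the two sides of (C3). It has weight $\la$ for $S$. Since $H^*(BS_1)\cong H^*(BS)$, it also has weight $\mu$ for $S_1$, where $\mu$ is any extension of $\la$. It vanishes in degrees at most $n$. By the case just treated, it restricts to zero on $X^{S'}$ whenever $S_1\prec S'$. So $\delta=0$, by the uniqueness in $(*)$ for $S_1$.
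\end{proof}

\section{The equivariant Chern character}

In this section we identify $K$-theory with the ring of untruncated families. The difficulty is that a family consists of elements of completions, and we need an element of the uncompleted module. We will get it from Krull's intersection theorem, applied at each prime of the representation ring.

\subsection{Preliminaries}

Let $T$ be a torus, $R=k[\hat T]$, and $J$ the kernel of the augmentation $R\to k$. Let $S\subseteq T$ be a subgroup with $m$ components. Denote by $\Lambda\subseteq\hat T$ the group of characters trivial on $S$, and by $I\subseteq R$ the ideal generated by the $\chi-1$ with $\chi\in\Lambda$. Denote by $\tilde J$ the augmentation ideal of $k[\hat S]\ts_kR$. The ring $R$ is graded by $\hat S=\hat T/\Lambda$. For a graded $R$-module $P=\bigoplus_\la P(\la)$, define
$$\Delta:P\to k[\hat S]\ts_kP,\qquad\Delta x=\sum_\la\la\ts x(\la).$$

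\begin{lemma}\label{graded}
Suppose that $m$ is invertible in $k$. Then for $\la\in\hat S$ and $n\ge1$:
\begin{itemize}
\item[(a)] $P(\la)\cap J^nP\subseteq I^nP$.
\item[(b)] If $\Delta x-\la\ts x\in\tilde J^n(k[\hat S]\ts_kP)$, then $x\in P(\la)+J^nP$.
\end{itemize}
\end{lemma}

\begin{proof}
After multiplying by a character of $T$, we may assume that $\la=1$. Put $R'=k[\Lambda]$, with augmentation ideal $J'$. Then $P=R\ts_{R'}P(1)$. The multiplicative group $D=1+J'/J'^n$ is $m$-divisible, and $\hat S$ is the sum of a free group and a group of order $m$. So $\operatorname{Ext}(\hat S,D)=0$, and the tautological homomorphism $\Lambda\to D$ extends to $\hat T$. This gives a map of augmented $R'$-algebras $\sigma:R\to R'/J'^n$. The induced map $\sigma:P\to P(1)/J'^nP(1)$ kills $J^nP$, and is the quotient map on $P(1)$. This proves (a).

For (b), define a map of augmented $R'$-algebras
$$\phi:k[\hat S]\ts_kR\to R/J^n,\qquad\phi(\chi|_S\ts\psi)=\chi\,\sigma(\chi^{-1}\psi)\quad(\chi,\psi\in\hat T).$$
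It is well defined because $\sigma$ is $R'$-linear, and it kills $\tilde J^n$. Tensoring with $P(1)$ over $R'$ gives a map $\phi:k[\hat S]\ts_kP\to P/J^nP$ with $\phi(\Delta x)=x$ and $\phi(1\ts x)=\sigma(x)$. So the hypothesis implies that $x$ is congruent modulo $J^nP$ to an element of $P(1)$.
\end{proof}

\subsection{Construction of $CH_G$}

Let $S\subseteq G$ be cyclic. The decomposition into eigenbundles grades the ring $K^*_{Z(S)}(X^S)\ts k$ by $\hat S$. We have $K^*_{S\times Z(S)}(X^S)=\Z[\hat S]\ts K^*_{Z(S)}(X^S)$, and pullback along the multiplication map is $x\mapsto\sum_\la\la\ts x(\la)$.

\begin{defn}
For $x\in K_G^*(X)\ts k$, let $CH_G(x)_{S,\la}$ be the image in $\hat K^*_{Z(S)}(X^S;k)$ of the $\la$-component of $x|_{X^S}$.
\end{defn}

These classes satisfy (C1) by the formula above, and (C2)--(C4) are immediate. We obtain a ring map $CH_G:K_G^*(X)\ts k\to\cK_G^*(X;k)$, natural in $X$ and for inclusions of groups.

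\begin{prop}\label{torus}
If $T$ is a torus and $X$ is a $T$-manifold, then $CH_T$ is an isomorphism.
\end{prop}

\begin{proof}
Put $M=K_T^*(X)\ts k$ and $M_S=K_T^*(X^S)\ts k$. These are finitely generated modules over the Noetherian ring $R$~\cite{Se2}. The completion theorem~\cite[Theorem~2.1]{AS} is an isomorphism of pro-groups, so it may be tensored with $k$. It identifies $\hat K_T^*(X^S;k)$, with its topology, with the $J$-adic completion of $M_S$. Likewise $\hat K^*_{S\times T}(X^S;k)$ is the $\tilde J$-adic completion of $k[\hat S]\ts_kM_S$. By (C2), a coherent family $\om$ has reductions
$$\om_S=\sum_\la\la\ts\om_{S,\la}\ \in\ B_{S,n}=k[\hat S]\ts_kM_S/J^nM_S,$$
and it is determined by them. The map $\om\mapsto\om_S$ is $R$-linear if $\chi\in\hat T$ acts on $B_{S,n}$ by $\chi|_S\ts\chi$. With this action $B_{S,n}$ is finitely generated, as one sees by filtering the second factor by powers of $J$. For a finite set $\Sigma$ of cyclic subgroups, put $B_{\Sigma,n}=\bigoplus_{S\in\Sigma}B_{S,n}$.

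\smallskip
\emph{Step 1: supports.} Let $\fp$ be a prime of $R$. Its \emph{support} is the subgroup $S\subseteq T$ for which $\Lambda=\{\chi:\chi-1\in\fp\}$; compare~\cite{Se1}. Thus $I\subseteq\fp$. The group $\hat S$ embeds in the multiplicative group of the residue field of $\fp$. Hence $S$ is cyclic, and $m\notin\fp$. An orbit outside $X^S$ has an isotropy group killed by some character $\chi\notin\Lambda$, and then $\chi-1\notin\fp$ annihilates its $K$-theory. So $M_\fp\cong(M_S)_\fp$, which is Segal's localization theorem. In the same way, if $S'\not\supseteq S$, then $B_{S',n}$ is annihilated by $(\chi-1)^n$ for some $\chi\notin\Lambda$, and so $(B_{S',n})_\fp=0$.

\smallskip
\emph{Step 2: $M\to B_{\Sigma,n}$ is injective for large $\Sigma$ and $n$.} Let $\fp$ have support $S$. By Lemma~\ref{graded}(a), applied over $k[1/m]$, the kernel of $M_\fp\to(B_{S,n})_\fp$ lies in $\fp^nM_\fp$. The socle of $M_\fp$ has finite length, so it meets $\fp^nM_\fp$ trivially for large $n$. Now let $\Sigma$ contain the supports of the finitely many associated primes of $M$. For large $n$, the kernel of $M\to B_{\Sigma,n}$ then has no associated prime, so it is zero.

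\smallskip
\emph{Step 3: for any $\Sigma$ and $n$, the image in $B_{\Sigma,n}$ of a coherent family $\om$ comes from $M$.} Let $C$ be the cokernel of $M\to B_{\Sigma,n}$, and let $\fp$ be a prime with support $S$. By Krull's theorem it suffices to show that the class of $\om$ in $C_\fp$ lies in $\fp^{a-n}C_\fp$ for every $a>n$.

By (C1) and Lemma~\ref{graded}(b), the element $\om_S\in B_{S,a+n}$ comes from $M_S$ after multiplication by a power of $m$. By Step 1 there are therefore $f\in R\setminus\fp$ and $x\in M$ such that the coherent family
$$\eta=f\om-CH_T(x)$$
has $\eta_S=0$ in $B_{S,a+n}$. It is enough to show that $\eta_{S'}\in\fp^{a-n}(B_{S',n})_\fp$ for all $S'\in\Sigma$. By Step 1 we may assume that $S\subseteq S'$.

For each $\la\in\hat S$, condition (C3) gives $\sum_{\mu|_S=\la}\eta_{S',\mu}\equiv0$ modulo $J^{a+n}$. Apply the map $\Delta$ for $S'$, and use (C1). We find that
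$$\sum_{\mu|_S=\la}\mu\ts\eta_{S',\mu}$$
vanishes modulo the $(a+n)$-th power of the augmentation ideal of $k[\hat S']\ts_kR$. This power is contained in $J^a\ts1+1\ts J^n$. Let $P$ be the group $B_{S',n}$, with $R$ acting on the first factor only, and graded by $\hat S$ through that factor. We have shown that every homogeneous component of $\eta_{S'}\in P$ lies in $J^aP$. By Lemma~\ref{graded}(a), for some $e$,
$$m^e\eta_{S'}\in(I^a\ts1)B_{S',n}.$$
Finally, we have $(\chi-1)\ts1=(\chi\ts\chi-1)-\chi\ts(\chi-1)$, and $1\ts J^n$ acts as zero on $B_{S',n}$. So $(I^a\ts1)B_{S',n}$ is contained in $I^{a-n}B_{S',n}$, formed with the original action of $R$. As $I\subseteq\fp$ and $m\notin\fp$, this completes Step 3.

\smallskip
By Steps 2 and 3, for large $\Sigma$ and $n$ there is a unique $x\in M$ with the same image as $\om$ in $B_{\Sigma,n}$. By uniqueness, $x$ does not change when $\Sigma$ and $n$ grow. So $x$ is the unique element with $CH_T(x)=\om$.
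\end{proof}

\begin{thm}\label{integral}
Let $G$ be a compact Lie group, $X$ a finite $G$-$CW$ complex, and $k$ a torsion-free Noetherian commutative ring, for example $\Z$. Then
$$CH_G:K_G^*(X)\ts k\to\cK_G^*(X;k)$$
is an isomorphism of $\Z/2$-graded rings.
\end{thm}

\begin{proof}
For a manifold, combine Proposition~\ref{torus} with Proposition~\ref{induction} and Lemma~\ref{descent}. A finite $G$-$CW$ complex is an equivariant neighborhood retract in a representation~\cite[\S5.2]{tD}. So it is a retract of a compact invariant neighborhood with smooth boundary, and a retract of an isomorphism is an isomorphism.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a compact Lie group and $X$ a $G$-manifold. For $\dim X/G\le n\le\infty$, the map
$$CH_G:K_G^*(X)\ts\Q\to\cK_G^{\le n}(X)$$
is an isomorphism of $\Z/2$-graded rings. If $X$ is a finite $G$-$CW$ complex, the same holds for all sufficiently large $n$, namely for $n\ge\dim X'/G$, where $X'$ is any $G$-manifold that retracts equivariantly onto $X$.
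\end{thm}

\begin{proof}
For a manifold, compose the isomorphisms of Theorem~\ref{integral}, with $k=\Q$, and Theorem~\ref{truncation}. Then pass to retracts.
\end{proof}

\begin{remark}
Let $T$ be abelian, and let $\alpha$ be a point of its complexification. The smallest subgroup $S$ whose complexification contains $\alpha$ is cyclic. The germ at $\alpha$ of the section which Rosu attaches to $x\in K_T^*(X)$ is $\sum_\la\alpha(\la)\,\om_{S,\la}$, where $\om=CH_T(x)\in\cK_T^{\le\infty}(X)$. So Theorem~\ref{main} says exactly which sections of his sheaf come from $K_T^*(X)\ts\Q$.
\end{remark}

\appendix

\section{Applications and examples}

Theorem~\ref{main} and Proposition~\ref{saturated} immediately give a finite test for comparing equivariant vector bundles.

\begin{cor}
Let $E$ and $E'$ be complex $G$-vector bundles on a $G$-manifold $X$. The following are equivalent:
\begin{itemize}
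\item[(a)] $E^{\oplus r}\oplus V\cong E'^{\oplus r}\oplus V$ for some $r\ge1$ and some representation $V$.
\item[(b)] For every saturated cyclic $S$ and every $\la\in\hat S$, the bundles $E(\la)$ and $E'(\la)$ on $X^S$ have the same rank at each point, and the same Chern classes in $H^{2i}_{Z(S)}(X^S)$ for $2i\le\dim X/G$.
\end{itemize}
\end{cor}

The following examples show that the restrictions in the theorems are needed.

\begin{example}[The bound is optimal]
Let $G$ be arbitrary, and let $X=G\times\mathbb S^d$, where $\mathbb S^d$ is a sphere of dimension $d\ge1$. Then $\dim X/G=d$ and $\cK_G^{\le n}(X)=H^{\le n}(\mathbb S^d)$. So $CH_G$ is not injective for $n<d$.

Surjectivity also needs high degrees. Let the circle act on the one-point compactification $X$ of $\C^r$, so that $\dim X/G=2r-1$. The saturated subgroups are $1$ and $G$. A coherent family amounts to a pair of rational Laurent polynomials $f,g$, one at each pole, such that $(f(e^u),g(e^u))$ comes from $H_G^{\le n}(X)$. This means that $f-g$ vanishes at $1$ to order at least $\min(r,\lfloor n/2\rfloor+1)$. The pairs coming from $K$-theory are those for which $f-g$ vanishes to order at least $r$. So $CH_G$ is not surjective for $n<2r-2$.
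\end{example}

\begin{example}[Singular spaces]
Let $T$ be a torus of rank two, with basic characters $z$ and $w$, and let $A_i$ be the kernel of $zw^i$. For $r\ge2$, let $X_r$ be the unreduced suspension of $\coprod_{i=1}^rT/A_i$. It consists of $r$ two-spheres joined at the poles, and $\dim X_r/T=1$. By Mayer--Vietoris, $H_T^{2q+1}(X_r)$ is the cokernel of the restriction of binary forms of degree $q$ to $r$ distinct lines. Its dimension is $\max(r-q-1,0)$. So there is a nonzero class $a\in H_T^{2r-3}(X_r)$.

For $S\ne1$ the fixed set $X_r^S$ contains fewer than $r$ of the spheres, so by the same count $a$ restricts to zero on it. Hence we get a coherent family by taking $a$ for $S=1$, and zero for all other $S$. By Theorem~\ref{integral} it comes from a nonzero class in $K^1_T(X_r)\ts\Q$. This class maps to zero in $\cK_T^{\le n}(X_r)$ for $n<2r-3$. By Proposition~\ref{induction}(a), the spaces $G\times_TX_r$ give such examples for every $G$ of rank at least two.
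\end{example}

\begin{example}[Coefficients]
Let $p$ be a prime which is not invertible in $k$. Adams~\cite{Ad} constructed a map $\Sigma^qN\to N$ of mod $p$ Moore spaces which is an isomorphism on reduced $K$-theory. For dimension reasons it is zero on reduced cohomology with any coefficients. Multiply both this map and the constant map by $G$. The two resulting $G$-maps agree on all the groups $H^*_{Z(S)}(X^S;k)$, but differ on $K_G^*(X)\ts k$. So $K_G^*(X)\ts k$ has no natural description by these groups unless $k$ contains $\Q$.

Nor can Theorem~\ref{integral} be truncated at $\dim X/G$. If $X$ is a point, integral families in degree zero are just compatible virtual characters of the cyclic subgroups. For $G=\Z/2\times\Z/2$, half the regular character gives such a family, and it is not a virtual character of $G$.
\end{example}

\end{document}
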